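\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\pv}{pv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title[The Muskat equation with non-Lipschitz data]
{A short proof of well-posedness for the Muskat equation with non-Lipschitz initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorems of Alazard and Nguyen on the local and
global well-posedness of the Muskat equation in a logarithmic refinement of
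$H^{3/2}(\R)$. The proof rests on one inequality for the difference of two
interfaces, obtained by integration by parts. Applied to two solutions it gives
uniqueness. Applied to a solution and its translates it gives the a priori bounds
and the continuity in time.
\end{abstract}

\maketitle

\section{Introduction}

The Muskat equation is a nonlocal parabolic equation whose dissipation degenerates
where the slope of the interface is large. Alazard and Nguyen~\cite{AN1} discovered
that its Cauchy problem can nevertheless be solved for some initial data with
unbounded slope. Their proof combines a paralinearization of the equation, commutator
estimates for weighted fractional Laplacians, Triebel--Lizorkin embeddings, a norm
adapted to the initial data, and a separate argument for uniqueness.

The purpose of this paper is to replace all of these by a single energy inequality at
the level of one derivative. Apart from Plancherel's theorem, the only harmonic
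analysis we need is Hardy's inequality and the $L^2$ bound for the maximal function.

\subsection{The Muskat equation}
Two fluids of equal viscosity fill a two-dimensional porous medium, and the heavier
one lies below the graph of a function $f(t,\cdot)$. With the density jump normalized
to $2$, the formulation of C\'ordoba and Gancedo~\cite{CG} is
\begin{equation}\label{eq:M}
\partial_tf=N(f):=\frac1\pi\pv\int_\R
\frac{\partial_x\Delta_\alpha f}{1+(\Delta_\alpha f)^2}\dd\alpha,
\qquad \Delta_\alpha f(x)=\frac{f(x)-f(x-\alpha)}{\alpha}.
\end{equation}
The scaling $f\mapsto\lambda^{-1}f(\lambda t,\lambda x)$ singles out
$\dot H^{3/2}(\R)$ and $\dot W^{1,\infty}(\R)$ as critical spaces.

For subcritical data, local well-posedness was proved in
\cite{CG,CGSV,Matioc,AL,NP}, among other works. Global results under conditions on
critical quantities are due to Constantin, C\'ordoba, Gancedo and
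Strain~\cite{CCGS}, Cameron~\cite{Cameron}, and C\'ordoba and Lazar~\cite{CL}, while
some large graphs turn over in finite time~\cite{CCFGL}. Large critical data are
treated in~\cite{AN2} for $H^{3/2}\cap \dot W^{1,\infty}$, by Chen, Nguyen and
Xu~\cite{CNX} for $\dot C^1\cap L^2$, and by Abels, Matioc and Walker~\cite{AMW} for
$B^{1+1/p}_{p,1}$. In all these results the initial slope is bounded.

Unbounded slopes were first allowed in~\cite{AN1}. By a more elaborate version of the
same method, Alazard and Nguyen~\cite{AN3} then reached $H^{3/2}(\R)$ itself, in the
class of solutions for which $f_{xx}/\sqrt{1+f_x^2}$ is square integrable. We do not
address this endpoint here.

\subsection{Logarithmic Sobolev spaces}
Throughout the paper, $\ell(r)=\log(4+r)$.

\begin{definition}
For $s,a\ge0$, set
\begin{align*}
\nm{f}_{\cH^{s,a}}^2&=\int_\R(1+\xi^2)^s\,\ell(|\xi|)^{2a}|\hat f(\xi)|^2\dd\xi,\\
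\nm{f}_{s,a}^2&=\int_\R|\xi|^{2s}\,\ell(|\xi|)^{2a}|\hat f(\xi)|^2\dd\xi,
\end{align*}
and let $\cH^{s,a}(\R)$ be the space of $f\in L^2(\R)$ with
$\nm{f}_{\cH^{s,a}}<\infty$.
\end{definition}

When $a\le1/2$, the space $\cH^{3/2,a}(\R)$ contains functions which are not
Lipschitz.

\subsection{Main results}
Theorems~1.3 and~1.5 of~\cite{AN1} are the case $a=1/3$ of the following two
statements.

\begin{theorem}[local well-posedness]\label{T:local}
Let $1/4<a<1/2$ and $f_0\in\cH^{3/2,a}(\R)$. There is a time $T>0$, depending only on
$a$ and on an upper bound for $\nm{f_0}_{\cH^{3/2,a}}$, such that \eqref{eq:M} has
exactly one solution
\[
f\in C^0\big([0,T];\cH^{\frac32,a}(\R)\big)\cap L^2\big(0,T;H^2(\R)\big)
\]
with $f(0)=f_0$.
\end{theorem}

\begin{theorem}[global well-posedness]\label{T:global}
Let $1/4<a<1/2$. There is $c_0>0$ such that, if $f_0\in\cH^{3/2,a}(\R)$ and
\begin{equation}\label{eq:small}
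\nm{f_0}_{\frac32,a}\big(1+\nm{f_0}_{L^2}^2\big)\le c_0,
\end{equation}
then the conclusion of Theorem~\ref{T:local} holds for every $T>0$. The resulting
global solution satisfies
\[
f\in (C^0\cap L^\infty)\big([0,+\infty);\cH^{\frac32,a}(\R)\big)
\cap L^2\big(0,+\infty;\dot H^2(\R)\big).
\]
\end{theorem}

\begin{remark}
$i)$ Uniqueness holds in the larger class $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$; see
Proposition~\ref{P:unique}.

$ii)$ In the statement of \cite[Theorem~1.5]{AN1} the last space is written
$L^2(0,+\infty;H^2)$. On the infinite time interval it has to be read as the
homogeneous space, which is the one estimated in that paper. With the inhomogeneous
norm the assertion fails for arbitrarily small Schwartz data; see
Remark~\ref{R:mass}.
\end{remark}

\subsection{Strategy of the proof and plan of the paper}
Let $f_1,f_2$ be two solutions and $g=f_1-f_2$. We shall prove that
\begin{equation}\label{eq:intro}
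\ddt\nm{g_x}_{L^2}^2
+\frac{\nm{g_x}_{\dot H^{1/2}}^2}{1+\max_j\nm{\partial_xf_j}_{L^\infty}^2}
\le C_0\max_j\nm{f_j}_{\dot H^2}^2\,\nm{g_x}_{L^2}^2,
\end{equation}
where $C_0$ is an absolute constant. The idea is to describe a chord of the graph by
its endpoints $x$ and $y=x-\alpha$, and to freeze $y$ rather than $\alpha$. Then $N$
becomes a superposition of differential operators in $x$, and for each of them one
simply integrates by parts. This is done in \S\ref{S:2}.

Uniqueness is immediate from \eqref{eq:intro}. Since the equation commutes with
translations, we may also take $f_2=f_1(\cdot-h)$ and integrate \eqref{eq:intro} in
$h$ against a suitable weight. This gives the estimate in $\cH^{3/2,a}$, and no
fractional derivative ever acts on the nonlinearity. By interpolation, the denominator
in \eqref{eq:intro} costs a logarithm to the power $1-2a$, while the right-hand side
gains a logarithm to the power $2a$. Hence the estimate closes as soon as $a>1/4$. In
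particular $a=1/3$ is not a limiting case, and no weight depending on the data is
needed. The details are in \S\ref{S:3}.

Several ingredients come from earlier work. The arctangent form of the equation and
the integration by parts at fixed $y$ were used in~\cite{CCGS} for the $L^2$ norm of
one solution. We apply them to the derivative of a difference. That the error terms
carry the same degenerate factor as the dissipation is a simple instance of the null
structure found in~\cite{AN3}. Hardy's inequality is applied to slopes
in~\cite{AN1,AN2}. The Galerkin scheme is that of~\cite{AL,AN1}. The interpolation
inequalities, of Brezis--Gallouet type~\cite{BG}, are variants of
\cite[Lemma~3.5]{AN1}, and the description of logarithmic spaces by finite differences
goes back to Bru\`e and Nguyen~\cite{BN}. Finally, deducing regularity from stability
and translation invariance is a classical device, familiar from Kruzhkov's
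theory~\cite{Kruzhkov}; for another use of translates in the Muskat problem,
see~\cite{AMW}. Whatever we use from these papers is proved below.

\subsection*{Notations}
Functions are real-valued and the Fourier transform is unitary. We write $\nm{\cdot}$
and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\R)$, and
$|D|$ for the multiplier with symbol $|\xi|$. We set
$\nm{f}_{\dot H^s}=\nm{|D|^sf}$ and $\delta_hf=f-f(\cdot-h)$. The constants implicit
in $\lesssim$ and $\sim$ are absolute in \S\ref{S:2}, and depend only on $a$ in
\S\ref{S:3}.

\section{The nonlinearity in the Muskat problem}\label{S:2}

\subsection{Slopes of chords}
For $v\in H^1(\R)$ we have
\begin{equation}\label{eq:slope}
\nm{\Delta_\alpha v}_{L^\infty}\le|\alpha|^{-1/2}\nm{v_x},\qquad
\nm{\Delta_\alpha v}\le\min\big\{\nm{v_x},\,2|\alpha|^{-1}\nm{v}\big\}.
\end{equation}
Since $|\alpha|^{-1/2}\min\{1,|\alpha|^{-1}\}$ is integrable, it follows that
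\begin{equation}\label{eq:bilinear}
\int_\R\nm{(\Delta_\alpha v)(\Delta_\alpha w)}\dd\alpha
\lesssim\nm{v}_{H^1}\nm{w}_{H^1}.
\end{equation}

Given $f\in C_c^\infty(\R)$, we call \emph{slope function} of $f$ the smooth function
on $\R^2$
\[
p(x,y)=\frac{f(x)-f(y)}{x-y}=\frac1{x-y}\int_y^xf'(z)\dd z .
\]
When we work with slope functions, $\alpha$ stands for $x-y$, derivatives in $x$ are
taken at fixed $y$, and $f',f''$ are evaluated at $x$. Differentiating
$f(x)-f(y)=\alpha p$, and using Taylor's formula for the last identity, we get
\begin{equation}\label{eq:p}
f'=p+\alpha p_x,\qquad f''=2p_x+\alpha p_{xx},\qquad
p_x=\int_0^1(1-\tau)f''(x-\tau\alpha)\dd\tau .
\end{equation}
Let $\cM v(x)$ be the supremum of the averages of $|v|$ over the intervals containing
$x$. We recall the maximal inequality and Hardy's inequality
(see \cite[Chapter~I and Appendix~A]{Stein}):
\[
\nm{\cM v}\lesssim\nm{v},\qquad
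\int_\R\Big(\frac1{x-y}\int_y^x|v(z)|\dd z\Big)^2\dd y\le4\nm{v}^2
\quad\text{for all }x\in\R.
\]

\begin{lemma}\label{L:slopes}
Let $p$ be the slope function of $f\in C_c^\infty(\R)$. For every $x\in\R$,
\begin{equation}\label{eq:Hardy}
\sup_y|p|\le\cM f'(x),\qquad
\int_\R p^2\dd y\le4\nm{f'}^2,\qquad
\int_\R p_x^2\dd y\le4\nm{f''}^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:Planch}
\iint_{\R^2}p^2\dd x\dd y=2\pi\nm{f}_{\dot H^{1/2}}^2,\qquad
\iint_{\R^2}p_x^2\dd x\dd y=\frac{2\pi}3\nm{f}_{\dot H^{3/2}}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The numbers $|p|$ and $|p_x|$ are bounded by the averages of $|f'|$ and $|f''|$
between $x$ and $y$, which gives \eqref{eq:Hardy}. By \eqref{eq:p}, the Fourier
transform of $x\mapsto p_x(x,x-\alpha)$ is $-\xi^2\hat f(\xi)k(\alpha\xi)$, where
$k(\theta)=\int_0^1(1-\tau)e^{-i\tau\theta}\dd\tau$. Plancherel's theorem gives
$\int|k(\alpha\xi)|^2\dd\alpha=2\pi/(3|\xi|)$, and then the second identity in
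\eqref{eq:Planch}. The first follows in the same way from
$p=\int_0^1f'(x-\tau\alpha)\dd\tau$.
\end{proof}

\subsection{Elementary properties of the Muskat operator}
Set
\[
G(r)=\frac{r^2}{1+r^2},\qquad \Gamma(r)=r-\arctan r,\qquad
Q(f)=\frac1\pi\int_\R\Gamma(\Delta_\alpha f)\dd\alpha .
\]
Then $\Gamma'=G$, the function $G$ is $1$-Lipschitz, and
$|\Gamma(r)|\le\min\{|r|,|r|^3\}\le r^2$. Since
$\pv\int\Delta_\alpha f_x\dd\alpha=-\pi|D|f$, we have, for $f\in H^2(\R)$,
\begin{equation}\label{eq:N}
N(f)=-|D|f-\frac1\pi\int_\R G(\Delta_\alpha f)\,\Delta_\alpha f_x\dd\alpha
=-|D|f-\partial_xQ(f).
\end{equation}
By \eqref{eq:bilinear}, this integral and the one defining $Q(f)$ converge absolutely
in $L^2(\R)$, and $\nm{Q(f)}\lesssim\nm{f}_{H^1}^2$.

\begin{lemma}\label{L:N}
$i)$ The map $N\colon H^2(\R)\to L^2(\R)$ is Lipschitz on bounded sets, and
\begin{equation}\label{eq:tame}
\nm{N(f)}\lesssim\big(1+\nm{f}_{H^2}\big)\nm{f}_{H^1}.
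\end{equation}

$ii)$ For all $f\in H^2(\R)$, one has $\langle N(f),f\rangle\le0$.
\end{lemma}

\begin{proof}
$i)$ Let $g=f_1-f_2$. The integrands in \eqref{eq:N} for $f_1$ and $f_2$ differ by at
most $|\Delta_\alpha g||\Delta_\alpha\partial_xf_1|
+|\Delta_\alpha f_2||\Delta_\alpha g_x|$. So \eqref{eq:bilinear} gives
\[
\nm{N(f_1)-N(f_2)}\lesssim\big(1+\nm{f_1}_{H^2}\big)\nm{g}_{H^1}
+\nm{f_2}_{H^1}\nm{g}_{H^2},
\]
and \eqref{eq:tame} is the case $f_2=0$.

$ii)$ This is the $L^2$ maximum principle of~\cite{CCGS}. By $i)$ we may assume that
$f\in C_c^\infty(\R)$. Let $\Psi(r)=\int_0^r\Gamma$, so that
$r\Gamma(r)-\Psi(r)=\int_0^rsG(s)\dd s\le r^2/2$. For fixed $y$, we use
$f'=p+\alpha p_x$ and integrate by parts:
\[
\int_\R f'\,\Gamma(p)\dd x=\int_\R\big(p\,\Gamma(p)-\Psi(p)\big)\dd x
\le\frac12\int_\R p^2\dd x .
\]
Integrating in $y$ and using \eqref{eq:Planch}, we find
$\langle Q(f),f'\rangle\le\nm{f}_{\dot H^{1/2}}^2$. By \eqref{eq:N}, this is the
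claim.
\end{proof}

\subsection{The main inequality}

\begin{proposition}\label{P:main}
There is an absolute constant $C_0>0$ with the following property. Let
$f_1,f_2\in H^2(\R)$, and set
\[
g=f_1-f_2,\qquad L=\max_j\nm{f_j'}_{L^\infty},\qquad K=\max_j\nm{f_j''}.
\]
Then
\begin{equation}\label{eq:main}
2\big\langle N(f_1)-N(f_2),g''\big\rangle
\ge\frac{\nm{g'}_{\dot H^{1/2}}^2}{1+L^2}-C_0K^2\nm{g'}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Both sides are continuous on $H^2\times H^2$, so we assume that
$f_1,f_2\in C_c^\infty(\R)$.

\smallskip
\noindent\textit{Step 1: freezing one endpoint.}
Let $p$ be the slope function of some $f\in C_c^\infty(\R)$. The integrand in
\eqref{eq:M} is $(\partial_x+\partial_y)\arctan p$, evaluated at $y=x-\alpha$. For $x$
bounded and $|y|\to\infty$, we have $p=O(|y|^{-1})$ and $p_x=-f'(x)/y+O(y^{-2})$.
Hence the $y$-derivative integrates to zero, and
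\[
\pi N(f)(x)=\lim_{\rho\to\infty}\int_{-\rho}^{\rho}\partial_x\arctan p\dd y
\qquad\text{locally uniformly in }x.
\]
From now on $f=f_2+sg$ with $s\in[0,1]$, and $p,q$ are the slope functions of $f,g$.
Thus $|p|\le L$ and $\nm{f''}\le K$. With $F(r)=1/(1+r^2)$ we have
$\partial_s\arctan p=F(p)q$. As $g''$ has compact support, we obtain
\begin{equation}\label{eq:rep}
\pi\big\langle N(f_1)-N(f_2),g''\big\rangle
=\lim_{\rho\to\infty}\int_0^1\!\int_{-\rho}^\rho I(s,y)\dd y\dd s,
\end{equation}
where
\[
I(s,y)=\int_\R g''\,\partial_x\big(F(p)q\big)\dd x .
\]

\smallskip
\noindent\textit{Step 2: integration by parts.}
Fix $s$ and $y$, and write $w=F(p)$. By \eqref{eq:p},
\[
I=\int_\R(2q_x+\alpha q_{xx})(wq_x+w_xq)\dd x .
\]
We remove $q_{xx}$ by integrating by parts. There are no boundary terms, because
$\partial_x^kp$ and $\partial_x^kq$ are $O(|x|^{-k-1})$ at infinity. We have
\begin{align*}
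\int_\R\alpha w\,q_xq_{xx}\dd x&=-\frac12\int_\R(w+\alpha w_x)q_x^2\dd x,\\
\int_\R\alpha w_x\,q\,q_{xx}\dd x
&=-\int_\R\big((w_x+\alpha w_{xx})qq_x+\alpha w_xq_x^2\big)\dd x,
\end{align*}
and therefore
\[
I=\int_\R\Big(\frac32wq_x^2-\frac32\alpha w_xq_x^2+(w_x-\alpha w_{xx})qq_x\Big)\dd x .
\]
Now \eqref{eq:p} eliminates every factor $\alpha$. Indeed,
\[
\alpha q_x=g'-q,\qquad w_x=F'(p)p_x,\qquad
\alpha w_{xx}=F'(p)(f''-2p_x)+\alpha F''(p)p_x^2,
\]
so that
\begin{multline}\label{eq:identity}
I=\int_\R\Big[\frac32F(p)q_x^2
+F'(p)\,q_x\Big(\frac92p_xq-\frac32p_xg'-f''q\Big)\\
-F''(p)\,p_x^2\,q\,(g'-q)\Big]\dd x .
\end{multline}
Set
\[
E=|p_x|\big(|q|+|g'|\big)+|f''|\,|q| .
\]
Since $|F'|\le\sqrt F$ and $|F''|\le2$, the integrand in \eqref{eq:identity} is at
least
\[
\frac32F(p)q_x^2-\frac92\sqrt{F(p)}\,|q_x|\,E-2E^2\ \ge\ F(p)q_x^2-13E^2 .
\]
Note that no bound on the slope was used in this absorption. Only now do we use
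$|p|\le L$, to conclude that
\begin{equation}\label{eq:I}
I(s,y)\ge\frac1{1+L^2}\int_\R q_x^2\dd x-13\int_\R E^2\dd x .
\end{equation}

\smallskip
\noindent\textit{Step 3: integration in $y$.}
We have $|q|+|g'|\le2\cM g'(x)$. Hence, by \eqref{eq:Hardy}, for every $x$,
\[
\int_\R E^2\dd y\le32\,\nm{f''}^2\big(\cM g'(x)\big)^2+8\,f''(x)^2\nm{g'}^2 .
\]
The maximal inequality then gives $\iint E^2\dd x\dd y\lesssim K^2\nm{g'}^2$. On the
other hand, $\iint q_x^2\dd x\dd y=\frac{2\pi}{3}\nm{g'}_{\dot H^{1/2}}^2$ by
\eqref{eq:Planch}. Inserting \eqref{eq:I} in \eqref{eq:rep}, we obtain
\eqref{eq:main}.
\end{proof}

\section{Proof of the main results}\label{S:3}

We fix $a\in(1/4,1/2)$ and $f_0\in\cH^{3/2,a}(\R)$.

\subsection{Approximate equations}
For $n\ge1$, let $J_n$ be the orthogonal projection of $L^2(\R)$ onto the space $V_n$
of functions with spectrum in $[-n,n]$. Consider the differential equation in $V_n$
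\begin{equation}\label{eq:Galerkin}
\partial_tf_n=J_nN(f_n),\qquad f_n(0)=J_nf_0 .
\end{equation}
All Sobolev norms are equivalent on $V_n$. By Lemma~\ref{L:N}, the vector field
$J_nN$ is thus Lipschitz on bounded subsets of $V_n$, and $\nm{f_n(t)}$ does not
increase. So \eqref{eq:Galerkin} has a solution $f_n\in C^1([0,+\infty);V_n)$, and
\begin{equation}\label{eq:L2}
\nm{f_n(t)}\le\nm{f_0}\qquad(t\ge0).
\end{equation}

Write $u=\partial_xf_n$. The functions $0$ and $f_n(t,\cdot-h)$ solve the same
differential equation as $f_n$. Let $\tilde f$ be one of them and $g=f_n-\tilde f$.
Since $J_ng=g$, we have
$\ddt\nm{g_x}^2=-2\langle N(f_n)-N(\tilde f),g_{xx}\rangle$. Hence
Proposition~\ref{P:main} gives
\begin{equation}\label{eq:v}
\ddt\nm{v}^2+\frac{\nm{v}_{\dot H^{1/2}}^2}{1+\nm{u}_{L^\infty}^2}
\le C_0\nm{u_x}^2\nm{v}^2\qquad\text{for }v=u\text{ and for }v=\delta_hu .
\end{equation}

\subsection{Uniform estimates}
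In order to sum these inequalities, we introduce the measure
$\mathrm{d}\mu=\ell(1/h)^{2a}h^{-2}\dd h$ on $(0,1)$ and the quantities
\[
A(v)=\nm{v}^2+\int_0^1\nm{\delta_hv}^2\dd\mu(h),\qquad B(v)=A\big(|D|^{1/2}v\big).
\]

\begin{lemma}\label{L:interp}
$i)$ One has $A(v)\sim\nm{v}_{\cH^{1/2,a}}^2$.

$ii)$ Let $v\in\cH^{1,a}(\R)$ and $\lambda=B(v)/A(v)$, with $\lambda=0$ if $v=0$.
Then
\[
\nm{v_x}^2\lesssim\ell(\lambda)^{-2a}B(v),\qquad
\nm{v}_{L^\infty}^2\lesssim\ell(\lambda)^{1-2a}A(v).
\]
\end{lemma}

\begin{proof}
$i)$ We have $A(v)=\int m|\hat v|^2\dd\xi$ and $B(v)=\int|\xi|m|\hat v|^2\dd\xi$,
where
\begin{align*}
m(\xi)&=1+4\int_0^1\sin^2(h\xi/2)\dd\mu(h)\\
&=1+4|\xi|\int_0^{|\xi|}\frac{\sin^2(\theta/2)}{\theta^2}\,
\ell\big(|\xi|/\theta\big)^{2a}\dd\theta .
\end{align*}
It suffices to check that $m(\xi)\sim(1+|\xi|)\ell(|\xi|)^{2a}$. The upper bound
follows from
$\ell(|\xi|/\theta)\le\ell(|\xi|)+\ell(1/\theta)\le2\ell(|\xi|)\ell(1/\theta)$. The
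lower bound is clear for $|\xi|\le1$, and for $|\xi|\ge1$ it follows by keeping only
$\theta\le1$.

$ii)$ The function $r\mapsto r\,\ell(r)^{-2a}$ is increasing, so
\[
r\,\ell(r)^{-2a}\le(r+\lambda)\,\ell(r+\lambda)^{-2a}
\le(r+\lambda)\,\ell(\lambda)^{-2a}.
\]
Hence $\xi^2\lesssim\ell(\lambda)^{-2a}(|\xi|+\lambda)m(\xi)$. This gives the first
inequality, because $B+\lambda A=2B$. Next,
$\int\big(1+\frac{|\xi|}{1+\lambda}\big)m|\hat v|^2\dd\xi\le2A$, so the
Cauchy--Schwarz inequality yields
\[
\nm{\hat v}_{L^1}^2\lesssim A\bigg(\int_0^\lambda\frac{\mathrm{d}r}{(4+r)\ell(r)^{2a}}
+\int_\lambda^\infty\frac{1+\lambda}{(1+r)^2}\dd r\bigg)
\lesssim\ell(\lambda)^{1-2a}A .
\]
This gives the second inequality.
\end{proof}

\begin{proposition}\label{P:uniform}
Let $A_0=A(\partial_xf_0)$ and $u=\partial_xf_n$.

$i)$ There are $\varepsilon,c>0$, depending only on $a$, such that if
$A_0<\varepsilon$, then
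\[
A(u(t))+c\int_0^t\nm{u_x}^2\dd\tau\le A_0\qquad\text{for all }t\ge0 .
\]

$ii)$ Let $R\ge A_0+1$. There is $T>0$, depending only on $a$ and $R$, such that
\[
A(u(t))+\int_0^t\nm{u_x}^2\dd\tau\le R\qquad\text{for all }t\in[0,T].
\]
\end{proposition}

\begin{proof}
Write $A=A(u(t))$, $B=B(u(t))$ and $\Lambda=\ell(\lambda)\ge1$, where $\lambda=B/A$
as in Lemma~\ref{L:interp}. Since $u\in C^1([0,+\infty);V_n)$, the function $A$ is
$C^1$, and $A|_{t=0}\le A_0$. We integrate \eqref{eq:v} for $v=\delta_hu$ against
$\mu$, and add the case $v=u$. This gives
\[
\ddt A+\frac{B}{1+\nm{u}_{L^\infty}^2}\le C_0A\nm{u_x}^2 .
\]
By Lemma~\ref{L:interp}, $B\gtrsim\Lambda^{2a}\nm{u_x}^2$ and
$1+\nm{u}_{L^\infty}^2\lesssim(1+A)\Lambda^{1-2a}$. Also $B\le Ae^\Lambda$. So there
are $c_1,C_1>0$, depending only on $a$, such that
\begin{equation}\label{eq:ODE}
\ddt A+\Big(\frac{c_1\Lambda^{4a-1}}{1+A}-C_0A\Big)\nm{u_x}^2\le0,
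\qquad \nm{u_x}^2\le C_1Ae^\Lambda .
\end{equation}

$i)$ Take $c=c_1/4$ and $\varepsilon=\min\{1,c/C_0\}$. As long as
$A\le\varepsilon$, the expression in parentheses in \eqref{eq:ODE} is at least $c$.
Hence $A$ does not increase, it never reaches $\varepsilon$, and the claim follows by
integration.

$ii)$ As $4a>1$, we can define $\Lambda_R$ by $c_1\Lambda_R^{4a-1}=(1+R)(1+C_0R)$.
Consider a time at which $A\le R$. If $\Lambda\ge\Lambda_R$, the expression in
parentheses in \eqref{eq:ODE} is at least $1$. If $\Lambda<\Lambda_R$, it is at least
$-C_0R$, and $\nm{u_x}^2\le C_1Re^{\Lambda_R}$. In both cases,
\[
\ddt A+\nm{u_x}^2\le M_R:=(1+C_0R)\,C_1Re^{\Lambda_R}.
\]
Since $A|_{t=0}\le R-1$, the function $A$ cannot reach $R$ on $[0,T]$ with
$T=1/(2M_R)$. The claim again follows by integration.
\end{proof}

\subsection{Passage to the limit}\label{S:limit}
Let $T$ be given by Proposition~\ref{P:uniform}~$ii)$, or let $T$ be arbitrary if
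$A_0<\varepsilon$. By that proposition and \eqref{eq:L2}, the sequence $(f_n)$ is
bounded in
\[
X_T=L^\infty\big(0,T;H^1(\R)\big)\cap L^2\big(0,T;H^2(\R)\big).
\]
By \eqref{eq:tame}, $N(f_n)$ and $\partial_tf_n$ are bounded in
$L^2((0,T)\times\R)$. Since $\nm{v}_{L^\infty}^2\le\nm{v}\nm{v_x}$, the $f_n$ are
uniformly bounded and uniformly H\"older continuous on $[0,T]\times\R$. A subsequence
therefore converges to some $f\in X_T$, locally uniformly and weakly in
$L^2(0,T;H^2)$. We have $f(0)=f_0$. By weak lower semicontinuity, $f$ inherits
\eqref{eq:L2} and the bounds of Proposition~\ref{P:uniform}.

By \eqref{eq:N}, the approximate equation reads
\[
\partial_tf_n=-|D|f_n-\partial_xQ(f_n)-(1-J_n)N(f_n).
\]
The last term tends weakly to $0$, since $N(f_n)$ is bounded in $L^2$ and the
self-adjoint operators $1-J_n$ tend strongly to $0$. By \eqref{eq:slope},
$|\Gamma(\Delta_\alpha f_n)|\le C\min\{|\alpha|^{-1/2},|\alpha|^{-3/2}\}$ with $C$
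independent of $n,t,x$. By dominated convergence, $Q(f_n)\to Q(f)$ pointwise and
boundedly. Hence $\partial_tf=N(f)$ in the sense of distributions, and by
\eqref{eq:tame} this is an equality in $L^2((0,T)\times\R)$.

\subsection{Uniqueness and continuity in time}
We use the following standard fact (see \cite[Chapter~III, Lemma~1.2]{Temam}, applied
to $g_x$). If $g\in L^2(0,T;H^2)$ and $\partial_tg\in L^2(0,T;L^2)$, then
$g\in C^0([0,T];H^1)$, and $\nm{g_x}^2$ is absolutely continuous with derivative
$-2\langle\partial_tg,g_{xx}\rangle$.

\begin{proposition}\label{P:unique}
Every solution of \eqref{eq:M} in $X_T$ belongs to $C^0([0,T];H^1(\R))$. If
$f_1,f_2$ are two such solutions, then $g=f_1-f_2$ satisfies
\begin{equation}\label{eq:stab}
\sup_{t\in[0,T]}\nm{g_x(t)}^2
\le\nm{g_x(0)}^2\exp\Big(C_0\int_0^T\max_j\nm{f_j}_{\dot H^2}^2\dd t\Big).
\end{equation}
In particular, $f_1=f_2$ if $f_1(0)=f_2(0)$.
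\end{proposition}

\begin{proof}
By \eqref{eq:tame}, $\partial_tf_j\in L^2(0,T;L^2)$, so the above fact applies to
$f_1$, $f_2$ and $g$. Proposition~\ref{P:main} then gives \eqref{eq:intro} for almost
every $t$, and \eqref{eq:stab} follows from Gronwall's lemma. If $g(0)=0$, then
$g(t)$ is constant and square integrable, hence zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}]
In view of \S\ref{S:limit} and Proposition~\ref{P:unique}, it only remains to prove
that $f$ is continuous with values in $\cH^{3/2,a}(\R)$. Let $u=f_x$. We know that $f$
and $u$ are continuous with values in $L^2(\R)$. By Lemma~\ref{L:interp}~$i)$, it is
enough to show that
\[
\int_0^1\nm{\delta_hu(t)-\delta_hu(t_0)}^2\dd\mu(h)\longrightarrow0
\qquad\text{as }t\to t_0 .
\]
The integrand tends to $0$ for each $h$. By \eqref{eq:stab}, applied to $f$ and its
translate, it is at most $C\nm{\delta_h\partial_xf_0}^2$ with $C$ independent of $h$
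and $t$. This bound is $\mu$-integrable because $A_0<\infty$, and we conclude by
dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:global}]
Assumption \eqref{eq:small} and H\"older's inequality give
\[
\nm{f_0}_{\frac32,a}\le c_0,\qquad
\nm{\partial_xf_0}^3\le\nm{f_0}\,\nm{f_0}_{\dot H^{3/2}}^2\le c_0^2 .
\]
Since $A_0\lesssim\nm{\partial_xf_0}^2+\nm{f_0}_{3/2,a}^2$, we have
$A_0<\varepsilon$ if $c_0$ is small enough. The preceding arguments then apply for
every $T$, and by uniqueness the solutions so obtained define a single global
solution. Its bounds in $L^\infty(0,+\infty;\cH^{3/2,a})$ and
$L^2(0,+\infty;\dot H^2)$ are given by \eqref{eq:L2} and
Proposition~\ref{P:uniform}~$i)$.
\end{proof}

\begin{remark}\label{R:mass}
One cannot replace $\dot H^2$ by $H^2$ in Theorem~\ref{T:global}. Suppose that the
global solution belongs to $L^2(0,+\infty;H^2)$. As it is bounded in $H^1$ and
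$\nm{Q(f)}\lesssim\nm{f}_{H^1}^2$, formula \eqref{eq:N} shows that
$\partial_t\hat f=|\xi|W$ with $W\in L^2((0,+\infty)\times\R)$. Then
$|\hat f_0(\xi)|^2\le2|\xi|\int_0^\infty|\hat f||W|\dd t$ for almost every $\xi$, so
that $\int|\xi|^{-1}|\hat f_0|^2\dd\xi<\infty$. This fails for every Schwartz function
$f_0$ with $\int f_0\dd x\neq0$.
\end{remark}

\end{document}
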